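\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\poly}{poly}

\title{Tight Distributional Hardness Against Preconditioned Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

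\begin{abstract}
For Gaussian covariates in $\RR^n$ with condition number $\kappa$, the Lasso recovers a $k$-sparse signal from $O(\kappa k\log(2+n/(\kappa k)))$ noiseless samples. Preconditioning can do much better on particular covariances. Kelner, Koehler, Meka and Rohatgi showed that it has limits: on one distribution of polylogarithmically sparse signals, every invertible preconditioner fails with high probability given $o(n)$ samples. For rectangular preconditioners they obtained failure probability $1/2-o(1)$, under a bound on the number of columns.

We remove both restrictions. On one distribution of $O(\log n)$-sparse signals, every preconditioner, of any size, fails with high probability even given $0.99n$ samples. For invertible preconditioners, constant sparsity already gives failure probability $0.99$. More generally, whenever $k\ge C\log(2\kappa)$, or $k\geq C$ and $\kappa k\le n^{0.99}$, we show that the best preconditioner improves the worst-case sample complexity of the Lasso by at most a constant factor. We also prove a linear lower bound against polynomial-size preconditioners that are chosen after seeing the covariates. Along the way we give a polynomial-time algorithm for partial sparse recovery under adversarial erasures, which answers a question of the same authors.
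\end{abstract}

\section{Introduction}

In noiseless sparse linear regression with Gaussian design, we observe a matrix $X\in\RR^{m\times n}$ with independent $N(0,\Sigma)$ rows, together with $y=Xw^*$. The covariance $\Sigma$ is known and positive definite, and the task is to find the $k$-sparse vector $w^*$. Exhaustive search does this with $O(k\log n)$ samples for every $\Sigma$. The general guarantees for polynomial-time algorithms are worse by a factor of about the condition number $\kappa=\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)$, and they say nothing once $\kappa k$ exceeds $n$.

Whether efficient algorithms must pay for ill-conditioning is a major open problem. The usual remedy for a large condition number is a preconditioner, so a natural first question is: \emph{how much can the best preconditioner improve the worst-case sample complexity of the Lasso?} We show that, for almost all values of the parameters, the answer is a constant factor.

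\subsection{The Preconditioned Lasso}

A \emph{preconditioner} is a matrix $S\in\RR^{n\times s}$ of rank $n$. The \emph{$S$-preconditioned Lasso} \cite{KKMR21} is the program
\begin{equation}\label{eq:program}
\hat w\in\argmin_{w:\,Xw=y}\norm{S^Tw}_1 .
\end{equation}
The choice $S=I$ gives the ordinary noiseless Lasso, or basis pursuit. A well-chosen $S$ removes all dependence on $\kappa$ when, for example, the dependency graph of the covariates has small treewidth \cite{KKMR21}. That paper also constructs a covariance for which each $S$ fails on some sparse signal. The strongest lower bound we know of is the following later result, in which the signal no longer depends on $S$.

\begin{theorem}[Kelner, Koehler, Meka and Rohatgi \cite{KKMR22}, informal]\label{thm:prior}
For each of the following statements there are a covariance of condition number $\poly(n)$ and a distribution over $k$-sparse signals for which it holds.
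\begin{enumerate}
\item[(a)] With $k=O(\log^{17}n)$, every invertible $S$ fails with high probability given $n/7$ samples.
\item[(b)] With $k\ge\log^{12}n$, every $S$ with at most $\exp(\Omega(k/\log^{10}n))$ columns fails with probability $1/2-o(1)$ given $o(n)$ samples.
\end{enumerate}
\end{theorem}

This does not exclude that two rectangular preconditioners together recover almost every signal, or that a single very wide one does. It also does not cover smaller sparsity, moderate condition numbers, or preconditioners computed from $X$.

\subsection{Main Results}

Throughout, $\delta,\gamma\in(0,1)$ are arbitrary fixed constants, and $c,C>0$ depend only on them. Our first result strengthens both parts of Theorem~\ref{thm:prior}.

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:linear-intro}
Let $C\le k\le n$. There are a covariance of condition number $O(n/k)$ and a distribution over $k$-sparse signals on which the $S$-preconditioned Lasso with $m\le(1-\delta)n$ samples fails with probability at least $1-e^{-ck}$,
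\begin{enumerate}
\item[(a)] for every $S$ with at most $ne^{ck}$ columns, and in particular for every invertible $S$;
\item[(b)] for every $S$, with no bound on the number of columns, if $k\ge C\log n$.
\end{enumerate}
\end{theorem}

By a union bound, any polynomial-size family of preconditioners fails simultaneously at sparsity $O(\log n)$. The form $e^{-ck}$ is optimal when $m=\Omega(n)$ and $k\le m/2$: a program that leaves $m$ random coordinates almost unpenalized guesses a superset of the support with probability $e^{-O(k)}$.

Theorem~\ref{thm:linear-intro} is the endpoint of a tradeoff between samples and conditioning. Define
\[
m_*=\kappa k\log\Big(2+\frac{n}{\kappa k}\Big).
\]
The ordinary Lasso succeeds with $O(m_*)$ samples for every covariance of condition number at most $\kappa$. This is essentially known, and we recall the proof in Proposition~\ref{prop:upper}.

\begin{theorem}[Informal statement of Theorem~\ref{thm:main}]\label{thm:tight-intro}
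Let $C\le k\le n$ and $\kappa\ge1$, and suppose that $k\ge C\log\kappa$ or $\kappa k\le n^{1-\gamma}$. There are a covariance of condition number at most $\kappa$ and a distribution over $k$-sparse signals on which every preconditioner, of any size, fails with probability at least $1-e^{-ck}$ given $m\le\min\{cm_*,(1-\delta)n\}$ samples.
\end{theorem}

In this range, the worst-case sample complexity of the optimally preconditioned Lasso is therefore $\Theta(\min\{m_*,n\})$, logarithmic factor included. In particular, constant sparsity can force every preconditioner to use $n^{1-\gamma}$ samples.

So far $S$ may depend on $\Sigma$ and on the signal distribution, but not on the samples. Preconditioners are often computed from $X$. Examples are standardization of the columns, the empirical Cholesky factorization of \cite{KKMR21}, and the rescaling of \cite{KKMR24}. Our last lower bound covers all such rules of polynomial size.

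\begin{theorem}[Informal statement of Theorem~\ref{thm:adaptive}]\label{thm:adaptive-intro}
Let $s\ge n$. There are a covariance of condition number at most $n^{1+\gamma}$ and a distribution over $O(\log s)$-sparse signals with the following property. If $m\le(1-\delta)n$, then with high probability over $X$, no preconditioner with at most $s$ columns uniquely recovers more than $1\%$ of the signals.
\end{theorem}

\paragraph{Scope and an open question.}
As in \cite{KKMR22}, these results concern exact recovery by the program \eqref{eq:program}. We do not claim that the instances are hard for other algorithms. We also leave open whether constant sparsity can force $\Omega(n)$ samples, rather than $n^{1-\gamma}$, when the number of columns is unbounded.

\subsection{Key Technique: Erasure-Robustness for the Inactive Columns}

Our instance follows the design of \cite{KKMR21,KKMR22}. The precision matrix is built from a sparse expander $M$, and the signal is a random combination of rows of $M$ and standard basis vectors. We also rely on the central idea of \cite{KKMR22}: the rows on which $S$ behaves badly should be treated as erased measurements. The main new step is to apply this idea only to the \emph{inactive} columns of $S$, those orthogonal to the signal. We control these columns by exposing the signal one term at a time. This removes the case distinction responsible for the factor $1/2$ in Theorem~\ref{thm:prior}(b).

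Tight bounds also need a form of erasure-robustness that loses only constant factors. Its proof is algorithmic.

\begin{theorem}[Informal statement of Theorem~\ref{thm:decoder}]\label{thm:decoder-intro}
Let $M\in\{0,1\}^{r\times n}$, $r\le n$, have independent Bernoulli-$(d/r)$ entries, where $C\log n\le d\le cr$. With high probability, for every set $B$ of at most $cr$ erased rows, a polynomial-time algorithm stably recovers every $(cr/d)$-sparse vector from the remaining measurements, except on a set of $O(|B|/d)$ coordinates that depends only on $M$ and $B$.
\end{theorem}

The corresponding result of \cite{KKMR22} tolerates a $1/\mathrm{polylog}(n)$ fraction of erasures, loses $2|B|$ coordinates, and uses exhaustive search. Finding an efficient algorithm is posed there as an open problem.

\subsection{Related Work}

\paragraph{Hardness of sparse regression.}
Zhang, Wainwright and Jordan \cite{ZWJ17} prove lower bounds against coordinate-separable regularizers. For general efficient algorithms, there is low-degree evidence that about $k^2$ samples are needed \cite{BDT24,KKMR24}, and there are reductions from lattice problems \cite{GVV24}. Lin, Mirrokni and Woodruff \cite{LMW26} show, under a small-set expansion hypothesis, that efficient sparse least squares cannot guarantee output sparsity $k\kappa^{1-\gamma}$ on worst-case designs. These results are incomparable with ours, which are unconditional sample lower bounds for one class of programs.

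\paragraph{Algorithms for ill-conditioned designs.}
Covariances with few outlying eigenvalues can be handled by adapting or rescaling the features \cite{KKMR23,KKMR24}. Chandrasekaran, Meka and Stavropoulos \cite{CMS25} use a change of basis to obtain small prediction error for arbitrary designs when the support is uniformly random. The supports of our signals are correlated with $\Sigma$, so their theorem does not apply.

\paragraph{Expanders.}
The pruning step in Section~\ref{sec:erasure} is a greedy version of the closure operation from proof complexity \cite{AR03,BN16}. We combine it with the collision-counting argument of Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS08}. Without erasures, bounds on the Euclidean spread of kernels of sparse matrices, in the spirit of our Lemma~\ref{lem:split}, appear in \cite{GLW08,GMM22}.

\subsection{Organization}

Section~\ref{sec:overview} outlines the proofs and Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:erasure} treats erasures and proves Theorem~\ref{thm:decoder-intro}. Section~\ref{sec:structure} defines the hard instance and proves the structure lemma. Section~\ref{sec:failure} proves Theorems~\ref{thm:linear-intro}, \ref{thm:tight-intro} and~\ref{thm:adaptive-intro}.

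\section{Technical Overview}\label{sec:overview}

Write $f(w)=\norm{S^Tw}_1$. Near $w^*$, the function $f$ is a linear function plus the seminorm $f_{\rm in}$ contributed by the inactive columns. The program fails if $f_{\rm in}$ is small, relative to $f(w^*)$, in many directions.

\paragraph{The inactive columns are small on most atoms.}
Our signal is a random combination of $\Theta(k)$ \emph{atoms}. Each atom is a basis vector $e_i$ or a scaled row $\sqrt\kappa M_i$, and has variance $O(1)$ under $\Sigma$. Expose the atoms in order, and charge each column of $S$ to the first atom that is not orthogonal to it. Suppose that the columns left at the end have total weight at least $\theta$ on a constant fraction of all atoms. Then this was also true at every earlier step, so each step collected $\Omega(\theta)$ with constant probability, and $f(w^*)\gtrsim k\theta$. Thus, for any $S$, most atoms $a$ satisfy $f_{\rm in}(a)\lesssim f(w^*)/k$.

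\paragraph{Gaining a factor $\sqrt\kappa$.}
Erase the exceptional rows of $M$. By erasure-robustness, the remaining rows control the $\ell_1$ norm of a sparse column outside a small set. So the sparse inactive columns have weight only $O(f(w^*)/(k\sqrt\kappa))$ on most basis vectors. Dense columns can be handled in three ways. Each is inactive with probability $e^{-\Omega(k)}$, so their weight is negligible if $k\gtrsim\log\kappa$. If $S$ is not too wide, few of them are inactive and we can work orthogonally to those. Finally, up to a small error they are spread over nearly all coordinates, which suffices when $\kappa k\le n^{1-\gamma}$. In each case a soft-thresholded Gaussian vector certifies that the descent cone of $f$ is large.

\paragraph{Sample-dependent preconditioners.}
When $S$ depends on $X$, so does the descent cone, and its size no longer decides the outcome. Instead we compare the dual certificates of two recovered signals that differ by a combination of rows of $M$. The difference of the certificates is in the row span of $X$, and hence very close to $\ker M$. But the columns of $S$ that change sign between the two signals force it to correlate with those rows of $M$.

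\section{Preliminaries}\label{sec:prelim}

The constants $c,C$ may change from line to line, and $n$ is large in terms of $\delta$ and $\gamma$. We write $M_i$ for the $i$th row of $M$, viewed as a vector, and $M_R$ for the submatrix with rows in $R$. The vector $x_A$ is $x$ with its entries outside $A$ set to zero. We let $\tail_\tau(x)$ be the $\ell_1$ distance from $x$ to the $\tau$-sparse vectors, and $\norm{x}_\Sigma=\norm{\Sigma^{1/2}x}_2$. We write $X=Z\Sigma^{1/2}$, where $Z$ has independent $N(0,1)$ entries.

\subsection{Dual certificates}

Let $s_1,\dots,s_s$ be the columns of $S$, so that $f(w)=\sum_j|\ip{s_j}{w}|$. The subdifferential $\partial f(w)$ consists of the vectors $u=\sum_j\sigma_js_j$ with $\sigma\in[-1,1]^s$ and $\sigma_j=\sign\ip{s_j}{w}$ whenever $\ip{s_j}{w}\ne0$. Each such $u$ satisfies $\ip uw=f(w)$. The signal $w^*$ is a minimizer of \eqref{eq:program} if and only if $\partial f(w^*)$ meets the row span of $X$.

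\subsection{Gaussian tools}

Let $g\sim N(0,I_n)$. The \emph{statistical dimension} of a closed convex cone $K\subseteq\RR^n$ is
\[
\sdim(K)=\EE\norm{\mathrm{Proj}_K\,g}_2^2=\EE\sup_{x\in K}\big(2\ip gx-\norm x_2^2\big)=\EE\Big(\sup_{x\in K,\ \norm x_2\le1}\ip gx\Big)^2 .
\]
The polar cone $K^\circ$ satisfies $\sdim(K)+\sdim(K^\circ)=n$.

\begin{theorem}[{\cite[Theorems 6.1 and 7.1]{ALMT14}}]\label{thm:kinematic}
Let $\lambda>0$, and let $E\subseteq\RR^n$ be a uniformly random subspace of a given codimension that is at least $\sdim(K)+\lambda$. Then
\[
\Pr[K\cap E\ne\{0\}]\le4\exp\Big(-\frac{\lambda^2/8}{\min\{\sdim(K),\sdim(K^\circ)\}+\lambda}\Big).
\]
\end{theorem}

We also use the Gaussian Poincar\'e inequality: an $L$-Lipschitz function of $g$ has variance at most $L^2$. Finally, for $N\ge m$, the singular values of an $N\times m$ standard Gaussian matrix lie within $\sqrt m+\lambda$ of $\sqrt N$ with probability at least $1-2e^{-\lambda^2/2}$ \cite[Corollary 5.35]{Ver10}.

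\section{Erasure-Robustness via Pruning}\label{sec:erasure}

View $M\in\{0,1\}^{r\times n}$ as a bipartite graph between rows and coordinates. For $A\subseteq[n]$, let $N(A)$ be the set of rows adjacent to $A$.

\begin{definition}
Let $\tau$ be a positive integer. The matrix $M$ is a \emph{$(d,\epsilon,\tau)$-expander} if every column has at most $d$ ones, and $|N(A)|\ge(1-\epsilon)d|A|$ whenever $|A|\le2\tau$.
\end{definition}

\subsection{Deterministic consequences of expansion}

In this subsection $M$ is a $(d,\epsilon,\tau)$-expander with $\epsilon\le1/32$ and at most $\Delta$ ones per row, and $B\subseteq[r]$ satisfies $|B|\le d\tau/4$.

To \emph{prune} $B$, start with $U=\emptyset$. As long as some coordinate outside $U$ has fewer than $d/2$ neighbors outside $B\cup N(U)$, add it to $U$. At the end let $R=[r]\setminus(B\cup N(U))$. The rows in $R$ are supported on $U^c$, and each coordinate in $U^c$ has at least $d/2$ neighbors in $R$.

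\begin{lemma}\label{lem:prune}
Pruning ends with $|U|\le4|B|/d\le\tau$.
\end{lemma}

\begin{proof}
Each step adds fewer than $d/2$ rows to $B\cup N(U)$. So as long as $|U|\le2\tau$, we have $\frac34d|U|\le|N(U)|\le|B|+\frac12d|U|$, which gives the stated bound. Since $U$ grows one element at a time, the bound holds throughout.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $x\in\RR^n$, and let $F(t)$ be the sum of the $t$ largest absolute entries of $x_{U^c}$ (of all entries, if $t>n$). Put $L=\lceil\Delta/\epsilon\rceil$. For every integer $1\le t\le\tau$,
\[
F(t)\le8\epsilon F(Lt)+\frac2d\norm{M_Rx}_1\le\frac14\norm{x_{U^c}}_1+\frac2d\norm{M_Rx}_1 .
\]
\end{lemma}

\begin{proof}
Number the coordinates of $U^c$ as $1,2,\dots$ in order of decreasing $|x_j|$. Let $A$ consist of the first $t$ of them, and let $\Gamma=N(A)\cap R$. The \emph{leader} of a row $i\in\Gamma$ is its first neighbor, which lies in $A$. Call the other edges at $i$ \emph{extra}, and let $n_j$ be the number of extra edges at coordinate $j$.

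The leader of $i$ has magnitude at most $|\ip{M_i}{x}|+\sum_{(i,j)\text{ extra}}|x_j|$. Therefore
\[
\sum_{j\in A:\,M_{ij}=1}|x_j|\le|\ip{M_i}{x}|+2\sum_{(i,j)\text{ extra}}|x_j| .
\]
Summing over $i\in\Gamma$ gives
\begin{equation}\label{eq:leader}
\frac d2F(t)\le\norm{M_Rx}_1+2\sum_jn_j|x_j| .
\end{equation}

We claim that $\sum_{j\le q}n_j\le2\epsilon d\min\{q,Lt\}$ for all $q$. The number of extra edges is at most $\Delta|\Gamma|\le\Delta dt\le\epsilon dLt$, which is one of the two bounds. For the other, let $A'\subseteq U^c$ be an initial segment of $A$, or a superset of $A$ of size at most $2t$. If a row of $\Gamma$ has a neighbor in $A'$, then its leader is in $A'$. Hence
\[
\sum_{j\in A'}n_j\le d|A'|-|N(A')|\le\epsilon d|A'| .
\]
This settles $q\le t$. If $q>t$, cover $\{t+1,\dots,q\}$ by at most $q/t$ blocks of size at most $t$, and apply the last display to the union of $A$ with each block. The claim follows.

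Summation by parts now gives $\sum_jn_j|x_j|\le2\epsilon dF(Lt)$. Substitute this in \eqref{eq:leader}.
\end{proof}

Since $\norm{x_{U^c}}_1=F(\tau)+\tail_\tau(x_{U^c})$, we obtain erasure-robustness with constant loss.

\begin{corollary}\label{cor:robust}
Every $x\in\RR^n$ satisfies $\norm{x_{U^c}}_1\le\frac43\tail_\tau(x_{U^c})+\frac8{3d}\norm{M_Rx}_1$.
\end{corollary}

\begin{theorem}[Efficient partial recovery]\label{thm:decoder}
Let $x\in\RR^n$. Given $M$, $B$, $\nu$, and $y$ with $\norm{y-M_{B^c}x}_1\le\nu$, one can compute in polynomial time a vector $\hat x$ with
\[
\norm{(\hat x-x)_{U^c}}_1\le4\tail_\tau(x)+16\nu/d .
\]
Here $U$ is obtained by pruning $B$, so $|U|\le4|B|/d$.
\end{theorem}

\begin{proof}
Prune $B$. Let $\hat x$ minimize $\norm{\hat x}_1$ among the vectors supported on $U^c$ with $\norm{M_R\hat x-y_R}_1\le\nu$. This is a linear program, and $x_{U^c}$ is feasible. Let $h=\hat x-x_{U^c}$, and let $A$ index the $\tau$ largest entries of $x_{U^c}$. Optimality gives $\norm{h_{A^c}}_1\le\norm{h_A}_1+2\tail_\tau(x)$. Also $\norm{M_Rh}_1\le2\nu$. By Lemma~\ref{lem:recursion},
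\[
\norm h_1\le2\norm{h_A}_1+2\tail_\tau(x)\le\tfrac12\norm h_1+8\nu/d+2\tail_\tau(x).\qedhere
\]
\end{proof}

By the expansion and degree lemmas of \cite[Section 4.2]{KKMR22}, an $r\times n$ Bernoulli-$p$ matrix with $r\le n$ and $C(\log n)/r\le p\le1/256$ is a $(\frac{65}{64}pr,\frac1{32},\lfloor\frac1{256p}\rfloor)$-expander with probability at least $1-3/n$. This proves Theorem~\ref{thm:decoder-intro}.

\subsection{A bounded-degree construction}

Put $\alpha=1/2-\gamma/4$. For an integer $d\ge64$, let $\epsilon=2/d$ and $\Delta=\lceil32d/\delta\rceil$. Then $L=\lceil\Delta/\epsilon\rceil=O(d^2/\delta)$. Since $2\alpha<1$, we can fix $d=d(\delta,\gamma)$ so that $8\epsilon\le L^{-\alpha}$. Set
\[
\tau=\Big\lfloor\frac n{128d^2\Delta^2}\Big\rfloor,\qquad\beta=\frac\tau{4n}.
\]
Note that $c\le\beta\le\delta/80$. The following lemma is standard.

\begin{lemma}\label{lem:exists}
There is a $(d,\epsilon,\tau)$-expander $M\in\{0,1\}^{r\times n}$ with $dn/\Delta\le r\le\delta n/16$ and between $1$ and $\Delta$ ones in each row.
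\end{lemma}

\begin{proof}
Take $d$ independent random orderings of $[n]$ and cut each into $\lceil n/\Delta\rceil$ consecutive blocks of size at most $\Delta$. The rows of $M$ are the indicators of the blocks. Fix a set $A$ of size $a\le2\tau$ and expose its $da$ positions one at a time. Each lands in an already occupied block with conditional probability at most $2a\Delta/n$. If $A$ fails to expand, this happens at least $2a$ times. So some set of size $a$ fails with probability at most
\[
\binom na\binom{da}{2a}\Big(\frac{2a\Delta}n\Big)^{2a}\le\Big(\frac{e^3d^2\Delta^2a}n\Big)^a\le3^{-a}.
\]
These bounds sum to less than $1$.
\end{proof}

We fix this $M$ for the rest of the paper. Its approximate kernel vectors are well spread, even after erasures.

\begin{lemma}\label{lem:split}
Let $U,R$ be obtained by pruning at most $d\tau/4$ rows. For every $x\in\RR^n$ we can write $x_{U^c}=x'+x''$ with
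\[
\norm{x'}_1\le2\norm{M_Rx}_1,\qquad\norm{x''}_2\le Cn^{-\alpha}\norm{x_{U^c}}_1 .
\]
\end{lemma}

\begin{proof}
Given $t\ge1$, let $q\ge0$ be least with $L^qt>\tau$. Apply Lemma~\ref{lem:recursion} $q$ times. Since $(8\epsilon)^q\le L^{-\alpha q}\le(t/\tau)^\alpha$ and $8\epsilon\le1/4$, we get
\[
F(t)\le(t/\tau)^\alpha\norm{x_{U^c}}_1+\norm{M_Rx}_1 .
\]
Let $t_0$ be the largest $t\in\{0,\dots,n\}$ for which the first term is at most the second. Let $x'$ consist of the $t_0$ largest entries of $x_{U^c}$, so that $\norm{x'}_1\le2\norm{M_Rx}_1$. For $t>t_0$, the $t$th largest entry has magnitude at most $F(t)/t\le2\tau^{-\alpha}t^{\alpha-1}\norm{x_{U^c}}_1$. The bound on $x''$ follows because $\sum_tt^{2\alpha-2}$ converges and $\tau\ge cn$.
\end{proof}

\section{Structure Lemma for the Inactive Columns}\label{sec:structure}

For $\kappa\ge1$, define
\begin{equation}\label{eq:Sigma}
\Sigma=\Big(I+\frac{\kappa-1}{d\Delta}M^TM\Big)^{-1}.
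\end{equation}
The degree bounds give $\norm M_{\rm op}^2\le d\Delta$. Diagonalizing $M^TM$, we find that
\begin{equation}\label{eq:Sigma-facts}
\kappa^{-1}I\preceq\Sigma\preceq I,\qquad\Sigma x=x\ \text{ for }x\in\ker M,\qquad\norm{M\Sigma^{1/2}}_{\rm op}^2\le d\Delta/\kappa .
\end{equation}

The \emph{atoms} are the $r+n\le2n$ entries of the list $\sqrt\kappa M_1,\dots,\sqrt\kappa M_r,e_1,\dots,e_n$. For $C\le k\le n$, put $t=\lfloor k/(2\Delta)\rfloor$. Let $\cD$ be the law of
\[
w^*=\sum_{l=1}^{2t}z_la_l,
\]
where the atoms $a_1,\dots,a_{2t}$ are drawn uniformly without replacement and the $z_l$ are independent and uniform on $[-1,1]$. This signal is $k$-sparse. It has the form $\sqrt\kappa M^T\zeta+\zeta'$ with $\norm\zeta_2^2,\norm{\zeta'}_2^2\le2t$, so \eqref{eq:Sigma-facts} gives
\begin{equation}\label{eq:signal-norm}
\norm{w^*}_\Sigma^2\le Ck .
\end{equation}

\subsection{Exposing the signal}

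Fix a preconditioner $S$. For $0\le l\le2t$, define
\[
J_l=\{j:\ip{s_j}{a_1}=\dots=\ip{s_j}{a_l}=0\},\qquad f_l(x)=\sum_{j\in J_l}|\ip{s_j}x| .
\]
Almost surely, $J_{2t}$ is exactly the set of columns orthogonal to $w^*$. Let $\theta_l$ be the $\lceil\beta n\rceil$th largest value of $f_l$ on the atoms. Then $\theta_0\ge\theta_1\ge\cdots$.

\begin{lemma}\label{lem:expose}
With probability at least $1-2e^{-ck}$, we have $f(w^*)\ge\beta t\theta_t/64$.
\end{lemma}

\begin{proof}
Call a step $l\le t$ \emph{heavy} if $f_{l-1}(a_l)\ge\theta_{l-1}$. Condition on $a_1,\dots,a_{l-1}$. If $\theta_{l-1}=0$, step $l$ is certainly heavy. Otherwise at least $\beta n$ atoms would make it heavy. None of them has been drawn, because $f_{l-1}$ vanishes on the earlier atoms. So step $l$ is heavy with conditional probability at least $\beta/2$. By a Chernoff bound, with probability at least $1-e^{-ck}$ there are at least $\beta t/4$ heavy steps.

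Fix such a sequence of atoms, and let $Y_l=\sum_{j\in J_{l-1}\setminus J_l}|\ip{s_j}{w^*}|$. This quantity depends only on $z_l,\dots,z_{2t}$. For fixed $z_{l+1},\dots,z_{2t}$, the triangle inequality gives
\[
Y_l(z_l)+Y_l(-z_l)\ge2|z_l|\sum_{j\in J_{l-1}\setminus J_l}|\ip{s_j}{a_l}|=2|z_l|f_{l-1}(a_l).
\]
Thus a heavy step has $Y_l\ge\theta_t/2$ with conditional probability at least $1/4$. Expose the coefficients in decreasing order of $l$. By a second Chernoff bound, with probability at least $1-e^{-ck}$ this happens for at least $\beta t/32$ steps. The sets $J_{l-1}\setminus J_l$ are disjoint, so $f(w^*)\ge\sum_lY_l$.
\end{proof}

\subsection{Bounding the inactive seminorm}

\begin{lemma}[Structure Lemma]\label{lem:structure}
Suppose that {\rm(i)} $k\ge C\log\kappa$, or {\rm(ii)} $\kappa k\le n^{1-\gamma}$, or {\rm(iii)} $s\le ne^{ck}$. Put $b=\theta_t/\sqrt\kappa$. With probability at least $1-2e^{-ck}$, there are sets $G\subseteq[n]$ and $D\subseteq[s]$ and finitely many vectors $x_j''$ such that:
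\begin{enumerate}
\item $|G^c|\le\delta n/16$ and $|D|\le\delta n/16$, and $D=\emptyset$ in cases {\rm(i)} and {\rm(ii)};
\item $\sum_j\norm{x_j''}_2\le Cn^{1-\gamma/4}b$;
\item every $v$ that is supported on $G$ and orthogonal to $\{s_j:j\in D\}$ satisfies
\[
f_{2t}(v)\le Cb\norm v_1+\sum_j|\ip{x_j''}v| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $a_1,\dots,a_t$. Let $B=\{i\in[r]:f_t(M_i)>b\}$ and $H=\{i\in[n]:f_t(e_i)>\theta_t\}$. By the definition of $\theta_t$ we have $|B|+|H|\le\beta n$. So $B\cup N(H)$ has at most $d\beta n=d\tau/4$ rows. Prune it to obtain $U$ and $R$. Then $H\subseteq U$, $R\cap B=\emptyset$ and $|U|\le4\beta n$. Writing $x_j=(s_j)_{U^c}$, we have
\begin{equation}\label{eq:budgets}
\sum_{j\in J_t}\norm{x_j}_1=\sum_{i\notin U}f_t(e_i)\le n\sqrt\kappa\,b,\qquad
\sum_{j\in J_t}\norm{M_Rs_j}_1=\sum_{i\in R}f_t(M_i)\le nb .
\end{equation}
We will choose $D$, and decompositions $x_j=x_j'+x_j''$ for $j\in J_{2t}\setminus D$, so that claim 2 holds and
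\begin{equation}\label{eq:goal}
\sum_{j\in J_{2t}\setminus D}\norm{x_j'}_1\le Cnb .
\end{equation}

In case (ii), take $D=\emptyset$ and use Lemma~\ref{lem:split}. Then \eqref{eq:goal} follows from \eqref{eq:budgets}. Moreover $\sum_j\norm{x_j''}_2\le Cn^{1-\alpha}\sqrt\kappa\,b\le Cn^{1-\gamma/4}b$, since $\sqrt\kappa\le n^{1/2-\gamma/2}$.

In cases (i) and (iii), take $x_j'=x_j$ and $x_j''=0$. Call $j\in J_t$ \emph{dense} if $x_j$ has more than $\tau$ nonzero entries. By Corollary~\ref{cor:robust} and \eqref{eq:budgets}, the columns that are not dense contribute at most $nb$ to \eqref{eq:goal}. A dense column is non-orthogonal to more than $\tau$ atoms, none of which has been drawn while it remains in $J_l$. So it belongs to $J_{2t}$ with probability at most $(1-\tau/(2n))^t\le e^{-2\beta t}$. By Markov's inequality, with probability at least $1-2e^{-\beta t}$, the set $D'$ of dense columns in $J_{2t}$ satisfies
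\[
|D'|\le e^{-\beta t}s,\qquad\sum_{j\in D'}\norm{x_j}_1\le e^{-\beta t}n\sqrt\kappa\,b .
\]
In case (i) we have $e^{-\beta t}\sqrt\kappa\le1$, so \eqref{eq:goal} holds with $D=\emptyset$. In case (iii) take $D=D'$. Then $|D|\le ne^{ck-\beta t}\le\delta n/16$, provided $c$ is small and $k\ge C$.

Finally, by \eqref{eq:goal}, at most $\beta n$ coordinates $i$ have $\sum_j|(x_j')_i|>Cb/\beta$. Remove them from $U^c$ to obtain $G$. Then $|G^c|\le5\beta n\le\delta n/16$. For $v$ as in claim 3 we have $f_{2t}(v)=\sum_{j\in J_{2t}\setminus D}|\ip{x_j'+x_j''}v|$, and the claim follows from the triangle inequality.
\end{proof}

\section{Failure of All Preconditioners}\label{sec:failure}

We first turn the structure lemma into a bound on the descent cone, and deduce the main theorem. We then check that it is tight, and finally treat preconditioners that depend on $X$.

\subsection{The descent cone}

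\begin{lemma}\label{lem:cone}
Fix an outcome for which the conclusions of Lemmas~\ref{lem:expose} and~\ref{lem:structure} hold, $w^*\ne0$, and $J_{2t}=\{j:\ip{s_j}{w^*}=0\}$. Let
\[
K=\{\Sigma^{1/2}h:\ip uh\le0\text{ for all }u\in\partial f(w^*)\}.
\]
Then
\[
\sdim(K)\ge\frac{(1-\delta/2)n}{1+Cn/(\kappa k)} .
\]
If $D=\emptyset$ and $n\ge3\kappa k$, then also $\sdim(K)\ge cm_*$.
\end{lemma}

\begin{proof}
Let $\xi=\Sigma^{1/2}g$ with $g\sim N(0,I_n)$, and let $T\ge0$. As in the usual analysis of the $\ell_1$ norm \cite{CRPW12}, we soft-threshold: let $\psi_i=\sign(\xi_i)(|\xi_i|-T)_+$ for $i\in G$, and $\psi_i=0$ otherwise. Then
\begin{equation}\label{eq:V}
V:=\EE\ip\xi\psi=\EE\norm\psi_2^2+T\,\EE\norm\psi_1=\sum_{i\in G}\Sigma_{ii}\Pr[|\xi_i|>T],
\end{equation}
where the last expression comes from Gaussian integration by parts. Since $\Sigma\preceq I$, the vector $\psi$ is an odd $1$-Lipschitz function of $g$. The Poincar\'e inequality therefore gives
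\begin{equation}\label{eq:poincare}
\EE\ip x\psi^2\le\norm x_2^2\ \text{ for every fixed }x,\qquad\operatorname{Var}\norm\psi_1\le n .
\end{equation}

\emph{A random element of $K$.} Let $p=\sum_{j\notin J_{2t}}\sign(\ip{s_j}{w^*})s_j$. Let $P$ be the orthogonal projection onto the span of $p_G$ and $\{(s_j)_G:j\in D\}$. Its rank is at most $q=|D|+1$. Since $S$ has rank $n$, we have $f(w^*)>0$. Define
\[
v=(I-P)\psi,\qquad\mu=\frac{f_{2t}(v)}{f(w^*)},\qquad h=v-\mu w^* .
\]
The vector $v$ is supported on $G$, and it is orthogonal to $p$ and to the columns in $D$. For $u\in\partial f(w^*)$,
\[
\ip uh\le\ip pv+f_{2t}(v)-\mu f(w^*)=0 .
\]
So $\Sigma^{1/2}h\in K$.

By \eqref{eq:poincare} we have $\EE\norm{P\psi}_2^2\le q$, and also $\EE\norm{P\xi}_2^2\le q$. Hence $\EE\ip\xi v\ge V-q$. Moreover $\EE\norm v_\Sigma^2\le\EE\norm\psi_2^2\le V$. As functions of $g$, the vectors $\xi$ and $v$ are odd and $\mu$ is even, so $\EE[\mu\xi]=\EE[\mu v]=0$. It follows that
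\[
\EE\ip\xi h\ge V-q,\qquad\EE\norm h_\Sigma^2\le V+Q,\qquad\text{where }Q=\norm{w^*}_\Sigma^2\,\EE\mu^2 .
\]
Use $x=\lambda\Sigma^{1/2}h$ in the definition of $\sdim$, and optimize the constant $\lambda\ge0$. Whenever $V>q$, this gives
\begin{equation}\label{eq:sdim}
\sdim(K)\ge\frac{(V-q)^2}{V+Q}.
\end{equation}

\emph{Bounding $Q$.} We have $\norm v_1\le\norm\psi_1+\sqrt n\norm{P\psi}_2$ and $\ip{x_j''}v=\ip{(I-P)x_j''}\psi$. So Lemma~\ref{lem:structure}, \eqref{eq:poincare} and Minkowski's inequality give
\[
\big(\EE f_{2t}(v)^2\big)^{1/2}\le Cb\big(\EE\norm\psi_1+\sqrt{nq}+n^{1-\gamma/4}\big).
\]
Lemma~\ref{lem:expose} says that $b\le Cf(w^*)/(k\sqrt\kappa)$. Together with \eqref{eq:signal-norm}, this yields
\begin{equation}\label{eq:Q}
Q\le\frac C{\kappa k}\big(\EE\norm\psi_1+\sqrt{nq}+n^{1-\gamma/4}\big)^2 .
\end{equation}

\emph{Choosing $T$.} By \eqref{eq:Sigma-facts}, we have $\Sigma_{ii}\le1$ and $\operatorname{tr}\Sigma\ge n-r$. Therefore
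\begin{equation}\label{eq:trace}
\sum_{i\in G}\Sigma_{ii}\ge n-r-|G^c|\ge(1-\delta/8)n .
\end{equation}
First take $T=0$. Then $V\le n$, $V-q\ge(1-\delta/4)n$ and $Q\le Cn^2/(\kappa k)$. The first claim follows from \eqref{eq:sdim}.

For the second claim, we have $q=1$ and $\rho:=n/(\kappa k)\in[3,n]$. Take $T^2=(\gamma/16)\log\rho$. By \eqref{eq:trace}, at least $n/2$ indices $i\in G$ have $\Sigma_{ii}\ge1/2$. So \eqref{eq:V} gives
\[
V\ge cne^{-2T^2}=cn\rho^{-\gamma/8}\ge cn^{1-\gamma/8}.
\]
In particular $\sqrt n\le n^{1-\gamma/4}\le CV/T$. Also $\EE\norm\psi_1\le V/T$ by \eqref{eq:V}. Thus \eqref{eq:Q} gives $Q\le CV^2/(T^2\kappa k)$, and \eqref{eq:sdim} gives
\[
\sdim(K)\ge c\min\{V,T^2\kappa k\}\ge c\kappa k\min\{\rho^{7/8},\log\rho\}\ge cm_*.\qedhere
\]
\end{proof}

\subsection{Preconditioners of arbitrary size}

\begin{theorem}\label{thm:main}
For all $\delta,\gamma\in(0,1)$ there are $c,C>0$ such that the following holds. Let $C\le k\le n$ and $\kappa\ge1$. There are a covariance $\Sigma$ of condition number at most $\kappa$ and a distribution $\cD$ over $k$-sparse vectors with this property. Let $S\in\RR^{n\times s}$ be any preconditioner, let $m\le(1-\delta)n$, and assume one of the following:
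\begin{enumerate}
\item[(i)] $k\ge C\log\kappa$ and $m\le cm_*$;
\item[(ii)] $\kappa k\le n^{1-\gamma}$ and $m\le cm_*$;
\item[(iii)] $s\le ne^{ck}$ and $m\le c\kappa k$.
\end{enumerate}
Draw $w^*\sim\cD$ and, independently, $m$ samples from $N(0,\Sigma)$. Then $w^*$ is a minimizer of \eqref{eq:program} with probability at most $e^{-ck}$.
\end{theorem}

\begin{proof}
Take $\Sigma$ and $\cD$ from Section~\ref{sec:structure}. We write $c',C'$ for constants that do not depend on the choice of $c$ in the bounds on $m$. The hypotheses of Lemma~\ref{lem:cone} hold with probability at least $1-4e^{-c'k}$. Fix such an outcome. The first bound of that lemma gives $\sdim(K)\ge c'k$.

We claim that $m\le(1-\delta/4)\sdim(K)$ if $c$ is small. In case (iii), or if $n<3\kappa k$, we have $m\le2c\kappa k$, and so
\[
\frac m{\sdim(K)}\le\frac{m/n+C'm/(\kappa k)}{1-\delta/2}\le\frac{1-\delta+2cC'}{1-\delta/2}\le1-\frac\delta4 .
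\]
In the remaining cases the claim follows from the second bound of Lemma~\ref{lem:cone}.

If $w^*$ is a minimizer, then the row span of $X$ contains some $u\in\partial f(w^*)$. This $u$ is nonzero, because $\ip u{w^*}=f(w^*)>0$. So $\Sigma^{-1/2}u$ is a nonzero vector of $K^\circ$ in the row span of $Z$. That span is uniformly random and independent of $K$. Its codimension is $n-m=\sdim(K^\circ)+\lambda$, where $\lambda=\sdim(K)-m\ge\delta\sdim(K)/4$. By Theorem~\ref{thm:kinematic} applied to $K^\circ$, this event has probability at most $4e^{-c'\sdim(K)}$. In total, the success probability is at most $8e^{-c'k}\le e^{-ck}$.
\end{proof}

Cases (i) and (ii) give Theorem~\ref{thm:tight-intro}. Cases (i) and (iii) with $\kappa=2n/(ck)$ give Theorem~\ref{thm:linear-intro}.

\subsection{The matching upper bound}

The next bound is standard with $\log n$ as its logarithmic factor \cite{RWY10}. The sharper form follows from known estimates for localized Gaussian widths \cite{GLMP07,Bel19}. We include a proof by Maurey's empirical method.

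\begin{proposition}\label{prop:upper}
Let $\Sigma$ be any covariance of condition number at most $\kappa$, and let $w^*$ be $k$-sparse. If $m\ge Cm_*$ for an absolute constant $C$, then $w^*$ is the unique minimizer of \eqref{eq:program} with $S=I$, with probability at least $1-4e^{-m/32}$.
\end{proposition}

\begin{proof}
We may assume that $m<n$ and $\kappa^{-1}I\preceq\Sigma\preceq I$. Let $A$ be the support of $w^*$, and let $K$ be the cone of vectors $\Sigma^{1/2}h$ with $\norm{h_{A^c}}_1+\ip{\sign w^*}h\le0$. Recovery is unique if $K\cap\ker Z=\{0\}$. Each such $h$ satisfies $\norm h_1\le2\sqrt k\norm h_2\le2\sqrt{\kappa k}\norm h_\Sigma$. So each $x\in K$ with $\norm x_2\le1$ is a convex combination of the $2n$ points $\pm2\sqrt{\kappa k}\,\Sigma^{1/2}e_i$.

Let $\bar x$ be the average of $q=\lceil4\kappa k\rceil$ independent draws from this combination. Then $\EE\bar x=x$ and $\EE\norm{\bar x}_2^2\le2$. Over all $x$, there are at most $\binom{2n+q}q$ possible values of $\bar x$. Hence $\ip gx\le\sqrt2\max_e|\ip ge|$, where $e$ ranges over a fixed set of at most that many unit vectors. This gives $\sdim(K)=O(\log\binom{2n+q}q)=O(m_*)$. Apply Theorem~\ref{thm:kinematic} with $\lambda=m-\sdim(K)\ge m/2$.
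\end{proof}

\subsection{Sample-dependent preconditioners}

From now on $\Sigma$ is given by \eqref{eq:Sigma} with $\kappa=n^{1+\gamma}$. We need only one property of the samples.

\begin{lemma}\label{lem:rowspan}
Let $m\le(1-\delta)n$. With probability at least $1-e^{-cn}$, every $u$ in the row span of $X$ and every $U\subseteq[n]$ with $|U|\le\tau$ satisfy
\[
\norm{Mu}_2\le Cn^{-1-\gamma/4}\norm{u_{U^c}}_1 .
\]
\end{lemma}

\begin{proof}
Write $u=\Sigma^{1/2}Z^Ta$. By \eqref{eq:Sigma-facts}, the vectors $u$ and $Z^Ta$ have the same projection onto $\ker M$, a space of dimension at least $(1-\delta/16)n$. By the Gaussian singular value bounds, with probability at least $1-e^{-cn}$ every $a$ satisfies $\norm u_2\ge c\sqrt n\norm a_2$ and $\norm{Z^Ta}_2\le3\sqrt n\norm a_2$. Using \eqref{eq:Sigma-facts} again,
\[
\norm{Mu}_2\le C\kappa^{-1/2}\norm u_2,\qquad\text{and so}\qquad\norm{Mu}_1\le Cn^{-\gamma/2}\norm u_2 .
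\]
Apply Lemmas~\ref{lem:split} and~\ref{lem:recursion} with no erasures. The first gives $\norm u_2\le2\norm{Mu}_1+Cn^{-\alpha}\norm u_1$, and hence $\norm u_2\le Cn^{-\alpha}\norm u_1$. The second shows that any $\tau$ entries of $u$ have total magnitude at most $\norm u_1/4+\norm{Mu}_1\le\norm u_1/2$. So $\norm u_1\le2\norm{u_{U^c}}_1$. Finally, $\kappa^{-1/2}n^{-\alpha}=n^{-1-\gamma/4}$.
\end{proof}

\begin{theorem}\label{thm:adaptive}
For all $\delta,\gamma,\eta\in(0,1)$ there are $c,C>0$ such that the following holds for $s\ge n\ge C$. There are a covariance $\Sigma$ of condition number at most $n^{1+\gamma}$ and a distribution $\cD'$ over $(C\log s)$-sparse vectors with this property. If $m\le(1-\delta)n$, then with probability at least $1-e^{-cn}$ over $X$, every preconditioner $S$ with at most $s$ columns satisfies
\[
\Pr_{w^*\sim\cD'}\big[w^*\text{ is the unique minimizer of \eqref{eq:program}}\big]\le5\eta .
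\]
\end{theorem}

\begin{proof}
Constants may now depend on $\eta$. Choose an integer $q\le C$ with $2e^{-\beta q/64}<\eta$, and put $\rho=\min\{\beta,\eta/(2q^2\Delta)\}$. Let $w_0$ be a combination of $\lceil\rho^{-1}\log(s/\eta)\rceil$ independent uniformly random basis vectors, with independent coefficients uniform on $[-\Delta s/\eta,\Delta s/\eta]$. Let $\cD'$ be the law of
\[
w(z)=w_0+\sum_{l=1}^qz_lM_{i_l},
\]
where the $i_l\in[r]$ and $z_l\in[-1,1]$ are independent and uniform. Fix $X$ satisfying Lemma~\ref{lem:rowspan}, and then fix any $S$.

\paragraph{Step 1: thresholds for the columns.}
Let $h_j$ be the $\lceil\rho n\rceil$th largest absolute entry of $s_j$, and let $b_j=|\ip{s_j}{w_0}|$. Except with probability $\eta/s$, the vector $w_0$ uses a coordinate on which $s_j$ has magnitude at least $h_j$. Given this, $\Pr[b_j<\Delta h_j]\le\eta/s$. So with probability at least $1-2\eta$ we have $b_j\ge\Delta h_j$ for all $j$. Fix such a $w_0$. Then $\tail_\tau(s_j)\le nb_j$. A row with $|\ip{s_j}{M_i}|>b_j$ must contain one of the fewer than $\rho n$ coordinates where $s_j$ has magnitude greater than $h_j$. Hence
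\begin{equation}\label{eq:rare}
\Pr_{i\in[r]}\big[|\ip{s_j}{M_i}|>b_j\big]\le d\rho n/r\le\Delta\rho .
\end{equation}

Say that row $i$ \emph{dominates} column $j$ if $|\ip{s_j}{M_i}|>4qb_j$. Let $W(i)$ be the sum of $|\ip{s_j}{M_i}|$ over the columns that $i$ dominates, and let $\theta$ be the $\lceil\beta r\rceil$th largest value of $W$. Prune $\{i:W(i)>\theta\}$ to obtain $U$ and $R$, with $|U|\le\tau$. Apply Corollary~\ref{cor:robust} to each column, and separate the rows of $R$ that dominate it from those that do not. For all weights $\mu_j\in[0,1]$, this gives
\begin{equation}\label{eq:weighted}
\sum_j\mu_j\norm{(s_j)_{U^c}}_1\le r\theta+(2n+4qr)\sum_j\mu_jb_j .
\end{equation}

Suppose that $\theta=0$. Then \eqref{eq:weighted} shows that every column with $b_j=0$ vanishes on $U^c$. Almost surely, none of the other columns is orthogonal to $w(z)$. Since $m+|U|<n$, there is a nonzero $v\in\ker X$ supported on $U^c$. The function $f$ is affine along $v$ near $w(z)$, so $w(z)$ is not the unique minimizer. We may therefore assume that $\theta>0$.

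\paragraph{Step 2: many coefficients control signs.}
Say that $l\in[q]$ \emph{controls} column $j$ if $i_l$ dominates $j$ and $|\ip{s_j}{M_{i_{l'}}}|\le b_j$ for all $l'\ne l$. In that case
\begin{equation}\label{eq:control}
\sign\ip{s_j}{w(z)}=\sign\big(z_l\ip{s_j}{M_{i_l}}\big)\qquad\text{whenever }|z_l|\ge1/4 .
\end{equation}
Call $l$ \emph{good} if the columns it controls contribute at least $\theta/2$ to $W(i_l)$. Except with probability $e^{-\beta q/8}\le\eta$, at least $\beta q/2$ indices have $W(i_l)\ge\theta$. By \eqref{eq:rare} and Markov's inequality, the columns that $l$ does not control contribute more than half of $W(i_l)$ with probability at most $2q\Delta\rho\le\eta/q$. So with probability at least $1-2\eta$ there are at least $\beta q/2$ good indices. Fix such rows $i_1,\dots,i_q$.

Let $\Omega\subseteq[-1,1]^q$ be the set of $z$ for which $w(z)$ is a minimizer. It remains to show that $\Pr[\Omega]<\eta$. Suppose otherwise. We claim that some good $l$ satisfies
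\begin{equation}\label{eq:balanced}
\Pr[z_l\ge1/4\mid\Omega]\ge1/8\qquad\text{and}\qquad\Pr[z_l\le-1/4\mid\Omega]\ge1/8 .
\end{equation}
If not, choose for each good $l$ one of these two events whose conditional probability is below $1/8$. Given $\Omega$, with probability at least $1/2$ at most a quarter of the chosen events occur. Unconditionally, they are independent and each has probability $3/8$. Hoeffding's inequality then gives $\eta/2\le e^{-\beta q/64}$, contrary to the choice of $q$.

\paragraph{Step 3: comparing two certificates.}
Let $z,z'$ be independent and uniform on $\Omega$. Put $Y_j=\ip{s_j}{w(z)}$ and $Y_j'=\ip{s_j}{w(z')}$, and let $\chi_j$ be the indicator of $Y_jY_j'\le0$. Define
\[
\mu_j=\EE\chi_j,\qquad\lambda_j=\max_l|\ip{s_j}{M_{i_l}}|,\qquad\Phi=\sum_j\mu_j\lambda_j .
\]
By \eqref{eq:control}, each column controlled by the index in \eqref{eq:balanced} has $\mu_j\ge1/32$. Hence $\Phi\ge\theta/64>0$. Also, $\mu_j>0$ implies $b_j\le q\lambda_j$. So \eqref{eq:weighted} becomes
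\begin{equation}\label{eq:Phi-upper}
\sum_j\mu_j\norm{(s_j)_{U^c}}_1\le Cn\Phi .
\end{equation}

Let $u\in\partial f(w(z))$ and $u'\in\partial f(w(z'))$ lie in the row span of $X$. Almost surely, for each $j$, either $Y_j=Y_j'$ or both are nonzero. Therefore
\[
2\sum_j\chi_j|Y_j-Y_j'|=\ip{u-u'}{w(z)-w(z')}\le2q\norm{M(u-u')}_2 .
\]
Moreover $\norm{(u-u')_{U^c}}_1\le2\sum_j\chi_j\norm{(s_j)_{U^c}}_1$. Apply Lemma~\ref{lem:rowspan} to $u-u'$, take expectations, and use \eqref{eq:Phi-upper}:
\begin{equation}\label{eq:gap}
\sum_j\EE\big[\chi_j|Y_j-Y_j'|\big]\le Cn^{-\gamma/4}\Phi .
\end{equation}

For a lower bound, fix $j$ with $\lambda_j>0$, and let $p_\pm=\Pr[\pm Y_j>0]$. Since $\Pr[\Omega]\ge\eta$, the variable $Y_j$ has a density bounded by $1/(2\eta\lambda_j)$. So its positive and negative parts satisfy $\EE(Y_j)_\pm\ge\eta\lambda_jp_\pm^2$. As $p_++p_-=1$, we get
\[
\EE\big[\chi_j|Y_j-Y_j'|\big]=2p_-\EE(Y_j)_++2p_+\EE(Y_j)_-\ge2\eta\lambda_jp_+p_-=\eta\mu_j\lambda_j .
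\]
The left side of \eqref{eq:gap} is thus at least $\eta\Phi$. Since $\Phi>0$, this is a contradiction for large $n$. Adding the exceptional probabilities from the three steps gives $5\eta$.
\end{proof}

\end{document}
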